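\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\htau}{\widehat\tau}
\newcommand{\ttau}{\widetilde\tau}
\DeclareMathOperator{\tr}{tr}
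\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Vect}{Vect}

\title[Harish-Chandra modules on reductive groups]{Classification of irreducible Harish-Chandra modules over the full toroidal and higher-dimensional Virasoro algebras of a reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the irreducible Harish-Chandra modules over the Lie algebra of vector fields on any non-abelian connected reductive group $G$, over its Rao--Moody abelian extension, and over the corresponding analogue of the full toroidal Lie algebra. The only assumption on a module is that left translations act with finite multiplicities. For tori, the classification is due to Mathieu, Billig--Futorny and Pal. We show that each irreducible module is a quotient of a module of tensor fields, or has a highest weight space for a central one-parameter subgroup. If $G$ is semisimple, as in the case of the $3$-sphere, only the first kind exists and the abelian extension acts trivially. The proof rests on a trace identity, which forces every Harish-Chandra module to have multiplicities proportional to those of the regular representation.
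\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Virasoro algebra is a central extension of the Lie algebra of polynomial vector fields on the circle. Its modules on which rotations act with finite multiplicities are called Harish-Chandra modules. Kac conjectured, and Mathieu proved \cite{M}, that an irreducible one is either a subquotient of a module of tensor densities or a highest or lowest weight module. One would like to have such a theorem when the circle is replaced by a space of higher dimension.

For tori this has been achieved. Rao and Moody \cite{RM} found that the Virasoro cocycle survives in higher dimension if it is allowed to take values in $1$-forms modulo exact forms, and Larsson \cite{L} used a second cocycle of this kind. Adding currents to the resulting higher-dimensional Virasoro algebra gives the full toroidal Lie algebra. Modules of highest weight type were constructed in \cite{BB,B}. Billig and Futorny \cite{BF} classified the irreducible Harish-Chandra modules over the vector fields on a torus. Pal \cite{P} did so for the higher-dimensional Virasoro and full toroidal algebras, confirming a conjecture of Eswara Rao. Recent work such as \cite{Mu} treats further Lie algebras attached to a torus.

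These Lie algebras, and the notion of a Harish-Chandra module, make sense on every compact connected Lie group, or equivalently on every connected complex reductive group $G$. The first new cases are the $3$-sphere $SU(2)$ and compactified Minkowski space $U(2)$. The work on spheres and other affine varieties in \cite{BNi,BFN} assumes that the algebra of functions acts on the module. As far as we know, no classification without this assumption was available for a non-abelian group. The arguments for tori rely on the grading by a lattice and on Virasoro subalgebras whose weight spaces on the module are finite-dimensional. A semisimple group offers neither.

In this paper we solve the classification problem for every non-abelian $G$ (Theorem \ref{main}). An irreducible Harish-Chandra module is a quotient of a module of tensor fields, or it is of highest weight type with respect to a one-parameter subgroup of the \emph{center} of $G$. We give the complete list, without repetitions. Together with \cite{M,P}, this establishes Eswara Rao's dichotomy on all connected reductive groups.

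For semisimple $G$ the answer is rigid (Theorem \ref{ss}). There is no analogue of a highest weight module, the abelian extension acts trivially on every irreducible Harish-Chandra module, and every Harish-Chandra module has finite length. In particular, the Virasoro algebra of the $3$-sphere has no irreducible Harish-Chandra module that detects its cocycle.

The proof has two new ingredients. The first is a differential equation for the character of a module, in the spirit of Harish-Chandra's equations for real groups. It comes from the fact that the function $x\mapsto\varphi(x^{-1}gx)$ is invariant under left translation by $g$. On a torus this says nothing. On a semisimple group it determines all multiplicities from finitely many of them. The second ingredient converts this information into relations in the enveloping algebra. Each weight space of a circle subgroup has the smallest possible growth, with a uniform constant, and this forces a certain commutative ideal to be nilpotent of uniform index. From it we derive the analogue of the differentiator identities of \cite{BF}. The semisimple case does not use the classification for tori.

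\smallskip
\noindent\textbf{Organization of the paper.} Section \ref{S2} introduces the Lie algebras and the modules of tensor fields. The multiplicity formula is proved in Section \ref{S3}, and the irreducible cuspidal modules are classified in Section \ref{S4}. Section \ref{S5} constructs the modules of highest weight type. Section \ref{S6} shows that they exhaust the remaining irreducible modules; this is the only place where \cite{M,P} are used. The main theorems are in Section \ref{S7}.

\section{Notations and Preliminaries}\label{S2}

We work over $\CC$. Throughout, $G$ is a connected reductive group which is not a torus, $n=\dim G\geqslant3$, $G'$ is the derived group, and $\g=\fz\oplus\g'$ is the Lie algebra of $G$. Put $A=\CC[G]$ and $\cW=\operatorname{Der}A$. Let $\Omega^p$ be the module of regular $p$-forms, and let $\cZ=\Omega^1/dA$. We write $\int$ for the Haar functional on $A$.

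\subsection{The Lie algebras}
For $b\in\g$ define
\[
(L_bf)(x)=\tfrac{d}{ds}f(e^{-sb}x)\big|_{s=0},\qquad (R_bf)(x)=\tfrac{d}{ds}f(xe^{sb})\big|_{s=0}.
\]
Then $L_\g$ and $R_\g$ are commuting copies of $\g$ in $\cW$, and each generates $\cW$ freely over $A$. Extend $R$ $A$-linearly. The Jacobian $\Psi(\xi)\in A\otimes\End\g$ of $\xi\in\cW$ is defined by $[R_b,\xi]=R_{\Psi(\xi)b}$. We fix a linear combination $\phi$ of the two $\cZ$-valued cocycles
\[
(\xi,\eta)\mapsto\tr\big(\Psi(\xi)\,d\Psi(\eta)\big),\qquad(\xi,\eta)\mapsto\tr\Psi(\xi)\;d\tr\Psi(\eta)
\]
(see \cite{BNe}). Since $\Psi(L_b)=0$ and $\Psi(R_b)$ is constant,
\begin{equation}\label{phi0}
\phi(L_b,\cdot)=\phi(R_b,\cdot)=0 .
\end{equation}
Fix also a finite-dimensional reductive Lie algebra $\fa$ with an invariant symmetric form $(\cdot|\cdot)$. Write $\fa A=\fa\otimes A$ and
\[
\tau=\tau(G,\fa)=\fa A\oplus\cZ\oplus\cW .
\]
For $x,y\in\fa$, $f,g\in A$, $\omega\in\cZ$ and $\xi,\eta\in\cW$, the brackets are
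\begin{gather*}
[xf,yg]=[x,y]fg+(x|y)\,g\,df,\qquad[\fa A+\cZ,\cZ]=0,\\
[\xi,xf]=x\,\xi(f),\qquad[\xi,\omega]=\iota_\xi d\omega,\qquad[\xi,\eta]=[\xi,\eta]_{\cW}+\phi(\xi,\eta).
\end{gather*}
On a torus, these formulas give the full toroidal Lie algebra of \cite{P} when $\fa$ is simple, and the higher-dimensional Virasoro algebra when $\fa=0$.

We use two free $A$-modules of finite rank: the Lie algebra $\htau=\tau/\cZ=\cW\ltimes\fa A$, and the space $\ttau=\fa A\oplus\Omega^1\oplus\cW$, which maps onto $\tau$. The formulas above lift the bracket to a bidifferential operator on $\ttau$ of order at most $3$. We put $\xi(f)=0$ for $\xi\in\fa A$. By \eqref{phi0}, $L_\g$ and $R_\g$ are commuting subalgebras of $\tau$, and their adjoint actions are the derivatives of left and right translation.

A \emph{circle} is a one-dimensional torus $S\subseteq G'$ with an isomorphism $\CC^\times\cong S$. If $b$ is its generator, we write $h=L_b$, and we denote the $c$-eigenspace of $h$ on a module $V$ by $V[c]$. As $G\to S\backslash G$ is a principal bundle, $A[c]A[c']=A[c+c']$ for all $c,c'\in\ZZ$.

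\begin{lem}\label{gen}
An ideal of $\tau$ containing a non-zero $L_b$ equals $\tau$. For any circle, $\tau$ is generated by the $\tau[c]$ with $c\neq0$. For every $r$, the algebra $\htau$ is generated by the $\htau[c]$ with $|c|\geqslant r$.
\end{lem}
\begin{proof}
The algebra $\cW$ is simple \cite{J}, and $\cW\cdot\fa A=\fa A$, $\cW\cdot\cZ=\cZ$. This gives the first statement. The subalgebra in the second statement is an ideal containing $L_b$ for some root vector $b$. Let $\fs_r$ be the subalgebra in the third. Since $[\htau[a],\fs_{r+|a|}]\subseteq\fs_r$, the intersection of all $\fs_r$ is an ideal. It contains $h$, because $[\psi h,\psi'h]=-2c\,\psi\psi'h$ for $\psi\in A[c]$ and $\psi'\in A[-c]$.
\end{proof}

\subsection{Harish-Chandra modules}
\begin{dfn}
A $\tau$-module $M$ is a \emph{Harish-Chandra module} if it is a direct sum of finite-dimensional irreducible $L_\g$-modules, each occurring finitely often. It is \emph{cuspidal} if there is a constant $C$ such that each irreducible $V$ occurs at most $C\dim V$ times.
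\end{dfn}
On a torus these are the usual notions. The universal cover $\widetilde G$ acts on a Harish-Chandra module, compatibly with left translations on $\tau$. If $M$ is irreducible, then $\pi_1(G)\subset\widetilde G$ acts by a character. The subalgebra $R_\g$ preserves the isotypic components, so it acts locally finitely.

For $m\in\fz^*$, let $M^m$ be the weight space of $R_\fz$. For a finite-dimensional irreducible $\g'$-module $V_\lambda$, put $M_\lambda=\Hom_{L_{\g'}}(V_\lambda,M)$. Each $M_\lambda^m$ is finite-dimensional.

\subsection{Modules of tensor fields}
Consider the span of the matrix coefficients of the finite-dimensional irreducible representations of $\widetilde G$. For a character $\gamma$ of $\pi_1(G)$, let $A_\gamma$ be the subspace on which $\pi_1(G)$ acts through $\gamma$ by left translations. It is an invertible $A$-module. We use the following standard fact about equivariant sheaves on a group. For any vector space $E$, a translation-stable $A$-submodule of $A_\gamma\otimes E$ equals $A_\gamma\otimes E_1$, where $E_1$ is the set of its values at $1$.

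If $E$ is a finite-dimensional irreducible module over $\fa\oplus\mathfrak{gl}(\g)$, then $T(\gamma,E)=A_\gamma\otimes E$ is a cuspidal $\tau$-module, with
\[
\xi\cdot s=\xi(s)-\Psi(\xi)s,\qquad(xf)\cdot s=f\,xs,\qquad\cZ\cdot s=0 .
\]
We call $E$ \emph{exceptional} if $\fa E=0$ and $E\cong\bigwedge^p\g^*$ with $0\leqslant p\leqslant n$. In that case $T(\gamma,E)$ is the module $\Omega^p_\gamma$ of twisted $p$-forms, and $d:\Omega^p_\gamma\to\Omega^{p+1}_\gamma$ is a homomorphism.

\section{Multiplicities of Harish-Chandra Modules}\label{S3}

Let $H$ be the simply connected cover of $G'$, and let $Z(H)$ be its center.

\begin{thm}\label{mult}
Let $M$ be any Harish-Chandra module over $\tau$, and let $m\in\fz^*$. For non-trivial $V_\lambda$, the ratio $\dim M^m_\lambda/\dim V_\lambda$ depends only on the character by which $Z(H)$ acts on $V_\lambda$.
\end{thm}
\begin{proof}
Let $\pi$ be the action of $H$ on $M^m$, and let $H_c$ be a maximal compact subgroup. For $a\in\CC[H]$, the operator $\pi(a)=\int_{H_c}a(k)\pi(k)\,dk$ has finite rank. Let $\tau^\fz$ be the centralizer of $R_\fz$ in $\tau$. We regard $\tau^\fz\otimes\CC[H]$ as a Lie algebra of maps $H\to\tau^\fz$, and define a linear form on it by
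\[
\Theta(\eta\otimes a)=\tr_{M^m}\big(\eta\,\pi(a)\big).
\]
Suppose that a map $\Xi$ in this algebra satisfies $g\cdot\Xi(g)=\Xi(g)$ for all $g\in H$. Then $\Xi(k)$ commutes with $\pi(k)$, and cyclicity of the trace gives
\begin{equation}\label{cyc}
\Theta([\Xi,\eta\otimes a])=0 .
\end{equation}

Let $A_{\ad}\subseteq A$ be the functions on the adjoint group. Let $b,c,e$ run through a basis of $\g'$, and let $\omega^c$ be the right-invariant forms that are dual to the $L_c$ and vanish on $\fz$. Put $\theta_c(a)=\Theta(L_c\otimes a)$ and $\vartheta^c(a)=\Theta(\omega^c\otimes a)$. For $\psi\in A_{\ad}$ we have $\psi-\int\psi\in\sum_bR_bA_{\ad}$. So \eqref{cyc} with $\Xi=R_b$ gives
\begin{equation}\label{avg}
\Theta(\psi L_c\otimes a)=\Big(\int\psi\Big)\theta_c(a),\qquad\Theta(\psi\omega^c\otimes a)=\Big(\int\psi\Big)\vartheta^c(a).
\end{equation}

Now take $\varphi\in\CC[H]$ and put
\[
f_g(x)=\varphi(x^{-1}gx)=\sum_if_i(x)\varphi_i(g),\qquad f_i\in A_{\ad}.
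\]
The function $f_g$ is invariant under left translation by $g$. Hence \eqref{cyc} holds for $\Xi(g)=f_gR_b$. Put
\[
u_b(g)=\sum_i(L_bf_i)(1)\varphi_i(g)=\tfrac{d}{ds}\varphi(e^{sb}ge^{-sb})\big|_{s=0}.
\]
Let $I$ be the ideal of $Z(H)$ in $\CC[H]$. As $\varphi$ and $b\in\g'$ vary, the common zeros of the $u_b$ form $Z(H)$. The differential of $u_b$ at $z\in Z(H)$ is $y\mapsto d\varphi_z([b,y])$. Every linear form on $\g'$ arises in this way, since every element of $\g'$ is a commutator \cite{Br}. By Nakayama's lemma, the $u_b$ generate $I$ and their squares generate $I^2$.

\smallskip\noindent\textbf{Claim 1.} $\vartheta^c(I)=0$.

For $f,\psi\in A_{\ad}$ we have
\[
[fR_b,\psi\omega^c]=f(R_b\psi)\,\omega^c+\psi\,\omega^c(R_b)\sum_e(L_ef)\,\omega^e .
\]
Apply \eqref{cyc} and \eqref{avg}, and integrate by parts. We find that the function
\[
\sum_i\Big(-(R_bf_i)\,\vartheta^c(\varphi_ia)+\omega^c(R_b)\sum_e(L_ef_i)\,\vartheta^e(\varphi_ia)\Big)\in A_{\ad}
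\]
is orthogonal to every $\psi$, so it is zero. At $x=1$ we have $R_b=-L_b$, and we obtain
\[
\vartheta^c(u_ba)=\delta_{bc}\sum_e\vartheta^e(u_ea).
\]
Summing over $b=c$ shows that the sum on the right vanishes, because $\dim\g'>1$. This proves the claim.

\smallskip\noindent\textbf{Claim 2.} $\theta_c(I^2)=0$.

We have
\[
[fR_b,\psi L_c]=f(R_b\psi)L_c-\psi(L_cf)\sum_e\omega^e(R_b)L_e+\phi(fR_b,\psi L_c).
\]
The function $(x,g)\mapsto f_g(x)-f_g(1)$ lies in $A_{\ad}\otimes I$. By \eqref{phi0}, \eqref{avg} and Claim 1, the cocycle term therefore contributes nothing to \eqref{cyc}. The other terms are treated as before, and give
\[
\theta_c(u_ba)+\theta_b(u_ca)=0 .
\]
By bilinearity this holds for all $b,c\in\g'$. Taking $b=c$ gives $\theta_b(u_ba)=0$ for all $a$. Hence $\theta_c(u_b^2a)=-\theta_b(u_bu_ca)=0$, which proves the claim.

\smallskip
Thus $\theta_c$ is a linear combination of values and first derivatives at the points of $Z(H)$. Let $\pi_\lambda$ be the representation on $V_\lambda$, with central character $\zeta$. Evaluate $\theta_c$ on $a(g)=\tr(B\pi_\lambda(g^{-1}))$, where $B\in\End V_\lambda$ is arbitrary. By Schur orthogonality,
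\[
\frac{\dim M^m_\lambda}{\dim V_\lambda}\,\pi_\lambda(c)=\alpha_\zeta(c)+\pi_\lambda(\beta_\zeta(c)),
\]
where $\alpha_\zeta(c)\in\CC$ and $\beta_\zeta(c)\in\g'$ depend on $\lambda$ only through $\zeta$. Taking traces gives $\alpha_\zeta=0$. Choosing one faithful $\g'$-module with central character $\zeta$ shows that $\beta_\zeta$ is a scalar multiple of the identity. This scalar is the required ratio.
\end{proof}

Fix a finite set $\Pi$ consisting of the trivial $\g'$-module and one non-trivial $V_\lambda$ for each character of $Z(H)$. Theorem \ref{mult} has the following consequences.
\begin{equation}\label{Pi}
\begin{aligned}
&M^m=0\text{ if and only if }M^m_\lambda=0\text{ for all }\lambda\in\Pi;\\
&M\text{ is cuspidal if and only if }\dim M^m_\lambda\text{ is bounded for }\lambda\in\Pi,\ m\in\fz^*.
\end{aligned}
\end{equation}

\section{Classification of Irreducible Cuspidal Modules}\label{S4}

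In this section $M$ is a non-trivial irreducible cuspidal $\tau$-module. Fix a circle $S$, with its element $h$. Put $B=A[0]$, the algebra of functions on the smooth affine variety $Y=S\backslash G$ of dimension $\nu=n-1\geqslant2$.

\subsection{Action of the abelian extension}
Call an increasing exhaustive filtration $(V_j)_{j\geqslant1}$ of a module \emph{good} if each element of the Lie algebra raises $j$ by a bounded amount.

\begin{lem}\label{growth}
The module $M$ has a good filtration by $L_\g$-submodules $M_{\leqslant j}$ such that $\dim M_{\leqslant j}[\mu]\leqslant C_1j^\nu$, with $C_1$ independent of $j$ and $\mu$.
\end{lem}
\begin{proof}
The highest weights $\lambda$ of the $L_\g$-submodules of $M$ lie in a single coset $\lambda_0+X^*(T)$, where $T\supseteq S$ is a maximal torus. Let $M_{\leqslant j}$ be the sum of the components with $|\lambda-\lambda_0|\leqslant j$. This filtration is good.

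Let $P$ be the number of positive roots. There are $O(j^{\dim T})$ such $\lambda$. Each of the corresponding irreducible modules is spanned by PBW monomials with $P$ exponents, all of size $O(j)$. So it has dimension $O(j^P)$, and it occurs $O(j^P)$ times. Some root is non-trivial on $S$, so prescribing the eigenvalue of $h$ determines one exponent in terms of the others. Each eigenspace therefore has dimension $O(j^{P-1})$. Finally, $\dim T+2P-1=\nu$.
\end{proof}

The next lemma adapts Joseph's proof of Bernstein's inequality (see \cite[Chapter 8]{KL}).

\begin{lem}\label{bern}
Let $\fb$ be an abelian ideal of a Lie algebra $\fp$. Let $V$ be a $\fp$-module with a good filtration such that $\dim V_j=O(j^\nu)$. Suppose that $\chi\in\fb^*$ vanishes on the annihilator in $\Sym\fb$ of some $v\in V$. Then the pairing $\chi([\cdot,\cdot])$ on $\fp\times\fb$ has rank at most $\nu$.
\end{lem}
\begin{proof}
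Suppose that $\Delta=\det([\xi_i,z_k])_{i,k\leqslant r}$ satisfies $\chi(\Delta)\neq0$, where $\xi_i\in\fp$ and $z_k\in\fb$. No power of $\Delta$ kills $v$, so $V'=V[\Delta^{-1}]$ is non-zero. The algebra $\fp$ acts on $V'$ by the quotient rule. If $\Delta$ raises the filtration by at most $e\geqslant1$, then $V'_j=\Delta^{-j}V_{2ej}$ is a good filtration, and $\dim V'_j=O(j^\nu)$.

Inverting the matrix gives operators $\partial_i$ on $V'$ with $[\partial_i,z_k]=\delta_{ik}$. Let $c$ bound the amounts by which the $\partial_i$ and $z_k$ raise the filtration, and let $V'_{j_0}\neq0$. Take a non-trivial combination of ordered monomials $z^\alpha\partial^\beta$ of degree at most $j$. It becomes a non-zero scalar after at most $j$ commutators, taken first with the $z_k$ and then with the $\partial_i$. So it does not vanish on $V'_{j_0+cj}$. Thus
\[
\binom{j+2r}{2r}\leqslant\dim\Hom(V'_{j_0+cj},V'_{j_0+2cj})=O(j^{2\nu}),
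\]
and $r\leqslant\nu$.
\end{proof}

For the Witt algebra, functionals of finite rank were shown to be finitely supported in \cite{PS}. We need the following variant.

\begin{lem}\label{rank}
Let $\chi$ be a linear form on $B$, or a linear form on $\Omega^1(Y)$ that vanishes on exact forms. Suppose that $\dim\Vect(Y)\cdot\chi\leqslant\nu$. Then $\chi$ is a multiple of the evaluation at a point in the first case, and $\chi=0$ in the second.
\end{lem}
\begin{proof}
In both cases the pairing $(\xi,\omega)\mapsto\chi(\iota_\xi d\omega)$ has rank at most $\nu$. Let $\mathcal N$ be the largest $B$-submodule of $\ker\chi$. An element $\omega$ is in the kernel of the pairing exactly when $\iota_\xi d\omega\in\mathcal N$ for all $\xi$. At each point in the support of the quotient by $\mathcal N$, this imposes a non-trivial condition on the $1$-jet of $\omega$. Conditions at different points are independent. So the support is finite, and $\chi=\sum\chi_s$, where the $\chi_s\neq0$ depend on finite jets at distinct points.

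Jets of vector fields at these points can be prescribed independently, so $\Vect(Y)\chi=\bigoplus_s\Vect(Y)\chi_s$. Choose local coordinates at one of the points. A non-zero constant vector field maps the polynomials of degree $k+1$ onto those of degree $k$, so it raises the order of $\chi_s$ by exactly one. Thus each point contributes at least $\nu$ dimensions, and there is at most one point. The Euler field does not raise the order, so it must kill $\chi$. It acts invertibly on formal $1$-forms, and on formal functions without constant term. The lemma follows.
\end{proof}

Let $\cZ_Y$ be the image of $B\,dB$ in $\cZ$, and put
\[
\fp=\cW[0]\oplus\cZ_Y,\qquad\fb=Bh\oplus\cZ_Y .
\]
The space $\cW[0]=BR_\g$ maps onto $\Vect(Y)$, and its Jacobians have entries in $B$. So $\fp$ is a subalgebra commuting with $h$, and $\fb$ is an ideal of $\fp$. For $f\in B$ we have $\Psi(fh)=\hat h\otimes Df$, where $\hat h$ and $Df$ are $h$ and $df$ written in the frame $R_\g$. Since $Df(\hat h)=h(f)=0$, both cocycles vanish on $Bh\times Bh$. Also $[Bh,\cZ_Y]=0$. Hence $\fb$ is abelian.

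For $\mu\neq0$, let $\fn_\mu$ be the kernel of the homomorphism $\Sym\fb\to B$ given by $fh\mapsto\mu f$ and $\cZ_Y\mapsto0$. The idea of recovering an action of functions from such an abelian ideal is used for tori in \cite{GLZ}.

\begin{prop}\label{nil}
There is an integer $\kappa$ such that $\fn_\mu^{\,\kappa}M[\mu]=0$ for all $\mu\neq0$.
\end{prop}
\begin{proof}
Write $\fn=\fn_\mu$. Let $\chi\in\fb^*$ vanish on the annihilator of some $v\in M[\mu]$, so that $\chi(h)=\mu$. Lemmas \ref{growth}, \ref{bern} and \ref{rank} show first that $\chi(\cZ_Y)=0$, and then that $\chi(fh)=\mu f(y)$ for some $y\in Y$. Hence $\chi(\fn)=0$. The Nullstellensatz holds for $\CC$-algebras of countable dimension, so every element of $\fn$ acts locally nilpotently on $M[\mu]$.

Let $\fn_0\subseteq\fn$ and $F\subseteq M[\mu]$ be finite-dimensional $R_\g$-stable subspaces, and put $N_i=(\Sym\fb)\,\fn_0^iF$. Then $N_{i+1}\subseteq\fn N_i$. Suppose that $N_{k-1}\neq0$. By local nilpotence and Nakayama's lemma, $N_i/\fn N_i$ is a non-zero finitely generated $B$-module for each $i<k$. Its annihilator is stable under $R_\g$, which spans the tangent spaces of $Y$, so the annihilator is zero. Thus we can choose $w_i\in N_i$ whose image generates a free $B$-module.

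Take algebraically independent $f_1,\dots,f_\nu\in B$, and let $e$ bound the amounts by which the $f_lh$ raise the filtration of $M$. The vectors $(f_1h)^{a_1}\cdots(f_\nu h)^{a_\nu}w_i$ with $i<k$ are linearly independent. Hence
\[
k\binom{j+\nu}{\nu}\leqslant C_1(j_0+ej)^\nu
\]
for some $j_0$ and all $j$. So $k\leqslant C_1e^\nu\nu!$. This bound does not depend on $\mu$, $\fn_0$ or $F$.
\end{proof}

\begin{thm}\label{Ztriv}
$\cZ$ acts trivially on $M$.
\end{thm}
\begin{proof}
Let $w,w'\in\cZ_Y^{\kappa}\subseteq\Sym\cZ$. They commute with $h$ and kill $M[\mu]$ for $\mu\neq0$. Take $v\in M[0]$ and $\xi\in\tau[a]$ with $a\neq0$. Since $[\xi,w]\in\Sym\cZ$ commutes with $w'$,
\[
\xi ww'v=[\xi,w]w'v=w'[\xi,w]v=0 .
\]
By Lemma \ref{gen}, $ww'v=0$. So the annihilator $J$ of $M$ in $\Sym\cZ$ contains $z^k$ for all $z\in\cZ_Y$, where $k=2\kappa$.

The ideal $J$ is stable under $\cW$. Applying $\xi\in\cW$ to $z^k$ a total of $k$ times gives $(\xi z)^k\in J+(z)$, whence $(\xi z)^{k^2}\in J$. By polarization, a power of the subspace $\cW z$ lies in $J$.

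If $z$ is the class of $f\,df'$, then $\cW z$ is the image of the $A$-module $\iota_\cW(df\wedge df')$. For $f,f'\in B$ these modules span $A\,dB$, the module of $1$-forms that vanish on $h$. Repeating the argument for a second circle, we obtain modules that span $\Omega^1$, and finitely many of them suffice. So a power of $\cZ$ kills $M$. The vectors killed by $\cZ$ then form a non-zero submodule.
\end{proof}

\subsection{Differentiators}
From now on $M$ is a $\htau$-module. Define $\varpi:\htau\otimes\htau\to\End M$ by $\varpi(\xi\otimes\eta)=\xi\eta$. The space $\htau\otimes\htau$ is a module over $A\otimes A$. Let $I_\Delta\subset A\otimes A$ be the ideal of the diagonal. The following theorem is the analogue of the differentiator identities of \cite{BF}.

\begin{thm}\label{diff}
We have $\varpi\big(I_\Delta^N(\htau\otimes\htau)\big)=0$ for some $N$.
\end{thm}
\begin{proof}
The $F\in A\otimes A$ with $\varpi(F(\htau\otimes\htau))=0$ form an ideal, which is stable under the diagonal action of $\cW$. Off the diagonal, $\cW$ spans the tangent spaces of $G\times G$. So if this ideal is non-zero, it has no zeros off the diagonal, and it contains a power of $I_\Delta$.

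Fix a non-constant $f\in B$, and put
\[
\delta=f\otimes1-1\otimes f,\qquad\cD^N(a,b)=\varpi\big(\delta^N\,\htau[a]\otimes\htau[b]\big).
\]
It suffices to find $N$ with $\cD^N(a,b)=0$ for all $a,b$. These spaces decrease with $N$. The bracket of $\htau$ has order one, so $\cD^N(a,b)=\cD^N(b,a)$ for $N\geqslant2$. The Leibniz rule gives
\begin{equation}\label{D1}
[\htau[c],\cD^{N+1}(a,b)]\subseteq\cD^N(a+c,b)+\cD^N(a,b+c).
\end{equation}
Elements of $A[c]h$ kill $f$. For $c\neq b,b/2$ we have $[A[c]h,\htau[b-c]]=\htau[b]$, as one checks first on $Ah$ and then modulo $Ah$. For such $c$ it follows that
\begin{equation}\label{D2}
\cD^N(a,b)\subseteq[\htau[c],\cD^N(a,b-c)]+\cD^N(a+c,b-c).
\end{equation}
Put $N=8\kappa+1$.

\smallskip\noindent\textbf{Step 1.} \emph{If $a$, $b$ and $a-b$ are non-zero, then $\cD^N(a,b)$ kills $M[\mu]$ for $\mu\neq0,-a-b$.}

Suppose that $a$, $\mu$ and $\mu'=\mu+a$ are non-zero. Let $\alpha:\htau[a]\otimes M[\mu]\to M[\mu']$ be the action map. The following commuting operators act on the space of all such linear maps, by composition:
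\begin{itemize}
\item $s\xi=f\xi$ and $\epsilon\xi=\xi(f)h$ on $\htau[a]$;
\item $y=fh/\mu$ and $X=f^2h$ on $M[\mu]$;
\item $y'=fh/\mu'$ and $X'=f^2h$ on $M[\mu']$.
\end{itemize}
We compute in the ring they generate, modulo the annihilator of $\alpha$. Put $\sigma=s-\epsilon/a$. As $\epsilon^2=0$, the adjoint actions of $fh$ and $f^2h$ on $\htau[a]$ are $a\sigma$ and $a\sigma^2$. Hence $\mu'y'-\mu y=a\sigma$ and $X'-X=a\sigma^2$. These equations give
\[
\mu\mu'(y-y')^2=a\big((X'-\mu'y'^2)-(X-\mu y^2)\big).
\]
By Proposition \ref{nil}, $(y-y')^{4\kappa}=0$. Both $\sigma-y$ and $\sigma-y'$ are multiples of $y-y'$. Therefore
\[
(s-y)^{4\kappa+1}\alpha=(s-y')^{4\kappa+1}\alpha=0 .
\]

Now compose two action maps $M[\mu]\to M[\mu+b]\to M[\mu+a+b]$, assuming that all three weights are non-zero. Let $y$ be the operator above on the middle space, and let $s_1,s_2$ multiply the two Lie algebra arguments by $f$. Expanding $\delta^N=((s_1-y)-(s_2-y))^N$, we see that every term vanishes. If $\mu+b=0$, then $\mu+a\neq0$, and we use $\cD^N(a,b)=\cD^N(b,a)$.

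\smallskip\noindent\textbf{Step 2.} \emph{If also $a+b\neq0$, then $\cD^{N+1}(a,b)=0$.}

Let $D\in\cD^{N+1}(a,b)$, and let $\zeta\in\htau[c]$ with $|c|$ large. By Step 1 and \eqref{D1}, $[\zeta,D]$ kills $M[-a-b]$ and $M[-c]$. Since $D$ kills $M[c-a-b]$ and $M[-c]$, we obtain
\[
\zeta D\,M[-a-b]=0,\qquad D\zeta\,M[-c]=0 .
\]
By Lemma \ref{gen}, the elements $\zeta$ generate $\htau$. So no non-zero vector is killed by all of them, and their images span $M$. Hence $D$ kills $M[-a-b]$ and $M[0]$ as well.

\smallskip\noindent\textbf{Step 3.} \emph{We have $\cD^{N+2}(a,b)=0$ for all $a,b$.}

If $a+b\neq0$, we may assume that $a\neq0$. Then Step 2 and \eqref{D2} with $|c|$ large give $\cD^{N+1}(a,b)=0$. By \eqref{D1} and Lemma \ref{gen}, the elements of $\cD^{N+2}(a,-a)$ are now endomorphisms of $M$. For $a\neq0$ they kill every $M[\mu]$ with $\mu\neq0$, by Step 1. Some such space is non-zero by Lemma \ref{gen}, so they vanish. The case $a=b=0$ follows from \eqref{D2}.
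\end{proof}

\subsection{Passage to tensor fields}
Let $\fm\subset A$ be the maximal ideal of the identity. Put $\htau^{(-1)}=\htau$ and $\htau^{(j)}=\fm^{j+1}\cW+\fm^j\fa A$ for $j\geqslant0$, so that $[\htau^{(i)},\htau^{(j)}]\subseteq\htau^{(i+j)}$. Let $\fl=\htau^{(0)}$. Then $\htau=L_\g\oplus\fl$. We identify $\fl/\htau^{(1)}$ with $\fa\oplus\mathfrak{gl}(\g)$ by $xf\mapsto f(1)x$ and $\xi\mapsto-\Psi(\xi)(1)$.

\begin{lem}\label{quot}
The $\fl$-module $M$ has an irreducible quotient that is killed by some $\htau^{(j)}$.
\end{lem}
\begin{proof}
Let $v^*$ be a linear form on $M$ that vanishes on almost all isotypic components, and let $\xi\in\htau$. For $v\in M$, the linear form $\psi\mapsto\langle v^*,(\psi\xi)v\rangle$ vanishes on almost all isotypic components of $A$. So it equals $\psi\mapsto\int\psi\Phi_v$ for a unique $\Phi_v\in A$. We can choose $v^*$ and $\xi$ so that some $\Phi_v\neq0$. After a translation, the linear form $v\mapsto\Phi_v(1)$ is non-zero.

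Let $g\in\fm^N$, with $N$ as in Theorem \ref{diff}. There is an element $\sum f_i\otimes g_i\in I_\Delta^N$ with $\sum f_i(1)g_i=g$. For $\eta\in\htau$, the theorem gives $\sum f_i\Phi_{(g_i\eta)v}=0$, so $\Phi_{(g\eta)v}(1)=0$. Hence the $\fl$-module $M/(\fm^N\htau)M$ is non-zero. It is finitely generated, because $M=U(\fl)U(L_\g)v$ for any $v\neq0$. So it has an irreducible quotient.
\end{proof}

Let $V$ be a Harish-Chandra $\htau$-module on which $\pi_1(G)$ acts by a character $\gamma$. Let $p:V\to E$ be a surjection onto an irreducible $\fl$-module $(E,\rho)$, and let $k\geqslant0$ be minimal with $\htau^{(k+1)}E=0$. Define
\[
\iota:V\to A_\gamma\otimes E,\qquad\iota(v)(x)=p(x^{-1}v).
\]
For $\xi\in\htau$, let $\ell_x(\xi)$ be the component of $x^{-1}\xi$ in $\fl$. Then
\begin{equation}\label{act}
\iota(\xi v)(x)=\xi(\iota(v))(x)+\rho(\ell_x(\xi))\,\iota(v)(x).
\end{equation}
So the kernel of $\iota$ is a submodule. If $k=0$ and $\dim E<\infty$, then \eqref{act} says that $\iota$ is a homomorphism into $T(\gamma,E)$.

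The next lemma uses quadratic operators, as in the irreducibility criteria of \cite{R,E,LLZ}.

\begin{lem}\label{quad}
Unless $k=0$ and $E$ is exceptional, $\iota$ is surjective.
\end{lem}
\begin{proof}
Put
\[
\cQ=I_\Delta^{2k+2}(\cW\otimes\cW)+I_\Delta^{2k}(\fa A\otimes\fa A)\subseteq\sum_{i+j=2k}\htau^{(i)}\otimes\htau^{(j)} .
\]
For $\xi\in\htau^{(i)}$ and $\eta\in\htau^{(j)}$ with $i+j\geqslant2k$, we have
\[
p(\xi\eta v)=\begin{cases}0&\text{if }i>k,\\ \rho(\xi)\rho(\eta)p(v)&\text{if }i=j=k,\\ \rho([\xi,\eta])p(v)&\text{if }j>k.\end{cases}
\]
This is zero when $i+j>2k$. So for $q\in\cQ$ there is an operator $Q(q)$ on $E$ with $p(\varpi(q)v)=Q(q)p(v)$, and $Q((\psi\otimes1)q)=\psi(1)Q(q)$. Since $\cQ$ is stable under translations,
\begin{equation}\label{Alin}
\iota\big(\varpi((\psi\otimes1)q)v\big)=\psi\,\iota(\varpi(q)v)\qquad(\psi\in A,\ q\in\cQ).
\end{equation}

If $Q\neq0$, then $\iota(V)$ contains a non-zero $A$-submodule. The largest one is stable under the operators \eqref{act}, by the Leibniz rule. So it equals $A_\gamma\otimes E_1$ for a non-zero $\fl$-submodule $E_1$, and $\iota$ is surjective.

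Suppose that $Q=0$. For $y\in\fm$, $\xi\in\cW$ and $x\in\fa$, evaluate $Q$ on
\[
(y\otimes1-1\otimes y)^{2k+2}\,\xi\otimes\xi\qquad\text{and}\qquad(y\otimes1-1\otimes y)^{2k}\,x\otimes x .
\]
If $k\geqslant1$, we get $\rho(y^{k+1}\xi)^2=\rho(xy^k)^2=0$. Thus $\rho(\htau^{(k)})$ is a finite-dimensional commutative space spanned by nilpotent operators. Its common kernel is a non-zero submodule, which contradicts the minimality of $k$.

So $k=0$, and we get $\rho(x)^2=0$ and $\rho(y\xi)^2=\xi(y)(1)\rho(y\xi)$. By the first relation, $\rho(\fa)$ generates a nilpotent algebra, so $\fa E=0$. By the second, the diagonal matrix units act semisimply with eigenvalues in $\{0,-1\}$, and the other matrix units have square zero. Hence $E\cong\bigwedge^p\g^*$ for some $p$.
\end{proof}

\begin{thm}\label{cusp}
The non-trivial irreducible cuspidal $\tau$-modules are the modules $T(\gamma,E)$ with $E$ not exceptional, and the modules $d\Omega^p_\gamma$ with $0\leqslant p\leqslant n-1$. They are pairwise non-isomorphic.
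\end{thm}
\begin{proof}
By Lemma \ref{quot} we have a map $\iota:M\to A_\gamma\otimes E$, which is injective because $M$ is irreducible.

Suppose first that we are not in the exceptional case. Then $\iota$ is bijective by Lemma \ref{quad}, and finite multiplicities force $\dim E<\infty$. If $k\geqslant1$, then $\rho(\htau^{(k)})$ shifts the generalized eigenvalues of an Euler field by $k$. Its common kernel would be a non-zero submodule, which is impossible. So $k=0$ and $M\cong T(\gamma,E)$. Conversely, let $E$ be non-exceptional. Lemma \ref{quad}, applied to a non-zero submodule of $T(\gamma,E)$ and to evaluation at $1$, shows that $T(\gamma,E)$ is irreducible.

In the exceptional case, $M$ embeds in some $\Omega^q_\gamma$. Replacing $M$ by $dM$ if necessary, we may assume that it consists of closed forms. Then $q\geqslant1$, as $M$ is non-trivial. For any non-zero submodule $V$ of closed $q$-forms, $\iota_\cW V$ is a non-zero $\cW$-stable $A$-submodule of $\Omega_\gamma^{q-1}$. Hence it is all of $\Omega^{q-1}_\gamma$, and
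\[
\cW V=d(\iota_\cW V)=d\Omega^{q-1}_\gamma .
\]
This shows that $M=d\Omega^{q-1}_\gamma$, and that all these modules are irreducible.

It remains to separate the modules. The character $\gamma$ is an invariant. With $k=0$, the space $\varpi(\cQ)$ is non-zero on the first family and zero on the second. An isomorphism within the first family is $A$-linear on a non-zero $A$-submodule, by \eqref{Alin}. The vectors on which it is $A$-linear form a $\htau$-submodule, so it is $A$-linear everywhere, and it identifies the fibres $E$. Finally, $\Omega^p_\gamma$ is recovered from $V=d\Omega^p_\gamma$ as the quotient of $\cW\otimes V$ by
\[
\Big\{\sum\xi_i\otimes v_i\ \Big|\ \sum(\psi\xi_i)v_i=0\text{ for all }\psi\in A\Big\}.
\]
Indeed, for $p<n$, a $p$-form $\beta$ with $d(\psi\beta)=0$ for all $\psi$ is zero.
\end{proof}

\section{Modules of the Highest Weight Type}\label{S5}

Let $z\in\fz$ be the generator of an injective homomorphism from $\CC^\times$ into the center of $G$. Put $d_0=R_z$, and let $\tau=\bigoplus_{j\in\ZZ}\tau_j$ be the grading by $\ad d_0$. The quotient $\overline G$ of $G$ by the image of $\CC^\times$ is again reductive and non-abelian. Put $\overline A=\CC[\overline G]$.

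Choose a complement $\overline\g\supseteq\g'$ to $\CC z$ in $\g$, and identify it with the Lie algebra of $\overline G$. Let $K_0$ be the closed invariant $1$-form with $K_0(z)=1$ and $K_0(\overline\g)=0$. Then
\[
\tau_0=\tau(\overline G,\fa)\oplus\overline Ad_0\oplus\overline AK_0 .
\]
For $f,g\in\overline A$ we have $[fd_0,gK_0]=g\,df$. Also $\phi(fd_0,\cdot)$ vanishes on the vector fields in $\tau_0$, because $\Psi(fd_0)$ maps $\overline\g$ into $\CC z$ and their Jacobians all kill $z$. Therefore
\begin{equation}\label{tau0}
\tau_0\cong\tau(\overline G,\ \fa\oplus\CC d_0\oplus\CC K_0),
\end{equation}
where $d_0$ and $K_0$ are central, isotropic and orthogonal to $\fa$, and $(d_0|K_0)=1$. So Theorem \ref{cusp} lists the irreducible cuspidal $\tau_0$-modules.

Let $X$ be an irreducible $\tau_0$-module. Let the $\tau_j$ with $j>0$ act on it by zero, and induce to $\tau$. The induced module has a unique irreducible quotient $L_z(X)=\bigoplus_{j\geqslant0}L_z(X)_{-j}$. We call it a module of \emph{highest weight type}. The following is proved by the method of Berman and Billig \cite{BB}.

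\begin{prop}\label{hw}
If $X$ is cuspidal, then $L_z(X)$ is a Harish-Chandra module.
\end{prop}
\begin{proof}
We may assume that $X$ is non-trivial. By Theorem \ref{cusp}, it is a quotient of a module $T$ of tensor fields over $\tau_0$. The space $L_z(X)_{-j}$ is the sum of the images of the finitely many maps
\[
\ttau_{-j_1}\otimes\dots\otimes\ttau_{-j_l}\otimes T\to L_z(X)_{-j},\qquad j_i>0,\quad\textstyle\sum j_i=j .
\]
A vector of degree $-j$ is zero if it is killed by all products $\xi_1\cdots\xi_k$ of elements of positive degree with total degree $j$.

Move the $\xi_i$ to the right in $\xi_1\cdots\xi_k\eta_1\cdots\eta_lv$. Each resulting term is obtained from at most $2j$ brackets and actions on $T$. So it is a polydifferential operator over $\overline A$, of order at most $6j$, in $(\eta_1,\dots,\eta_l,v)$. Hence each map above factors through the quotient by the $(6j+1)$-th power of the ideal of the small diagonal in $\overline G^{\,l+1}$.

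This quotient is a finitely generated $\overline A$-module with a compatible semisimple, locally finite action of $L_\g$. As an $L_\g$-module, it is a quotient of $\overline A\otimes F$ with $\dim F<\infty$, so it has finite multiplicities. Different values of $j$ give different eigenvalues of $d_0$.
\end{proof}

\section{Classification of Irreducible Non-cuspidal Modules}\label{S6}

In this section $M$ is an irreducible Harish-Chandra module which is not cuspidal. By \eqref{Pi}, $\fz\neq0$. Let $\Lambda\subset\fz^*$ be the character lattice of the torus $G/G'$, and let $t^p\in A$ be the character corresponding to $p\in\Lambda$.

The fields $t^pR_z$ with $z\in\fz$, together with the forms pulled back from $G/G'$, span a subalgebra $\fv\subset\tau$. It is the (higher-dimensional) Virasoro algebra of $G/G'$, with a cocycle that may be zero. It commutes with $L_{\g'}$, so each $M_\lambda$ is a Harish-Chandra $\fv$-module, with weights in one coset of $\Lambda$. We use the following result, which is due to Mathieu \cite{M} in rank one. In higher rank it is contained in Pal's work \cite[Theorem 7.3 and Step 1 of the proof of Theorem 6.1]{P}.

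\begin{thm}[Mathieu, Pal]\label{torus}
An irreducible Harish-Chandra $\fv$-module with weights in $m+\Lambda$ is either one-dimensional of weight $0$, or of one of the following types.
\begin{enumerate}
\item[(I)] It is a subquotient of a module of tensor fields. All non-zero elements of $m+\Lambda$ are weights, with the same multiplicity.
\item[(II)] There is a primitive $z\in\Hom(\Lambda,\ZZ)$, its \emph{direction}, such that the eigenvalues of $R_z$ are bounded above. The top eigenspace has bounded multiplicities. Every non-zero element of $m+\Lambda$ at least two levels below the top is a weight.
\end{enumerate}
\end{thm}

For $0\neq p\in\Lambda$, let $\partial\in R_\fz$ be the shortest real element with $\partial(t^p)=t^p$, for a fixed Euclidean norm. The $t^{Np}\partial$ and $t^{-p}dt^p$ span a subalgebra $\fv_p$, which is of the same kind as $\fv$ and has rank one.

\begin{lem}\label{smooth}
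There is a finite-dimensional subspace $\ttau^\circ\subset\ttau$ such that the following holds for all but finitely many $p\in\Lambda$. If $t^p\ttau^\circ$ kills a non-zero vector of $M$, then for all $\lambda$ and $m$ we have $M_\lambda^{m+Np}=0$ for $N\gg0$.
\end{lem}
\begin{proof}
Let $A^\circ\ni1$ be a finite-dimensional $L_\g$-stable generating subspace of $A$. Assume that it contains $t^{\pm e_i}$ for a basis $(e_i)$ of $\Lambda$. Put
\[
\ttau^\circ=A^\circ A^\circ(R_\g+\fa)+A^\circ dA^\circ .
\]
Take $p$ so large that the eigenvalues of $\partial$ on $A^\circ$ lie in $[-\frac1{10},\frac1{10}]$. Let $\fs$ be the subalgebra of $\tau$ generated by $t^p\ttau^\circ$. It is $L_\g$-stable.

\smallskip\noindent\textbf{Claim.} For each $\xi\in\ttau$, we have $t^{Np}\xi\in\fs$ for $N\gg0$.

We first work modulo $\cZ$. If $\psi,\psi'$ have $\partial$-eigenvalues $l,l'$, then $[\psi\partial,\psi'\partial]=(l'-l)\psi\psi'\partial$. For an eigenvector $\psi\in A^\circ$, the bracket $[t^{p+e}\psi\partial,t^{p-e}\partial]$ is a non-zero multiple of $t^{2p}\psi\partial$ for some $e=\pm e_i$. Bracketing repeatedly with $t^pA^\circ\partial$ gives $t^{Np}(A^\circ)^{N-1}\partial\subseteq\fs$ for all $N\geqslant2$, since the coefficients are at least $N-1-N/10>0$. For $\xi\in R_\g+\fa$ we have
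\[
[t^{Np}\psi\partial,t^p\xi]=t^{(N+1)p}\Big(\psi\xi-\big(\xi(\psi)+Nt^{-p}\xi(t^p)\psi\big)\partial\Big).
\]
So the claim holds modulo $\cZ$.

It follows that $\fs$ contains $t^{Np}\iota_\xi d(t^p\omega)$ for $\xi\in\cW$, $\omega\in A^\circ dA^\circ$ and $N\gg0$. The forms $t^{-p}d(t^p\omega)$ generate $\Omega^2$ over $A$, because
\[
t^{-p}d(t^pg'dg)-g't^{-p}d(t^pdg)=dg'\wedge dg .
\]
So the claim holds for $\xi\in\Omega^1$.

Finally, let $\xi$ lie in an $L_\g$-isotypic component of $\cW+\fa A$. For large $N$ we have $t^{Np}(\xi+\omega_N)\in\fs$, where we may take $\omega_N$ in the corresponding component of $\Omega^1$. That component is finite-dimensional, so the claim follows.

\smallskip
Consider the vectors $v\in M$ such that, for each $\xi\in\ttau$, we have $(t^{Np}\xi)v=0$ for $N\gg0$. They form a submodule, since $t^{-Np}[t^{Np}\xi,\eta]$ stays in a finite-dimensional subspace of $\ttau$. By the claim, this submodule is $M$. Hence every irreducible $\fv_p$-subquotient of $\bigoplus_NM_\lambda^{m+Np}$ is one-dimensional or has a highest weight. By Theorem \ref{torus}(II) and finite multiplicities, these highest weights are bounded above.
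\end{proof}

\begin{thm}\label{noncusp}
We have $M\cong L_z(X)$ for a unique $z$ as in Section \ref{S5} and a unique non-trivial irreducible cuspidal $\tau_0$-module $X$.
\end{thm}
\begin{proof}
By \eqref{Pi}, some $M_\lambda$ has unbounded multiplicities. By Theorem \ref{torus}, it has an irreducible subquotient $L$ of type (II). Let $z$ be its direction.

Let $p\in\Lambda$ with $p(z)>0$, and let $m_0$ be a weight of $L$. The $\fv_p$-module $\bigoplus_NL^{m_0+Np}$ is infinite-dimensional, and its weights are bounded above. So it has an infinite-dimensional irreducible highest weight subquotient, and such a module has unbounded multiplicities. Therefore $\dim M_\lambda^{m_0-Np}$ is unbounded as $N\to\infty$.

We now use a dimension count that goes back to \cite{M}. The space $t^{Np}\ttau^\circ$ maps the isotypic component of type $(m_0-Np,\lambda)$ into a finite-dimensional subspace of $M$ that does not depend on $N$. So for some arbitrarily large $N$, it kills a non-zero vector. By Lemma \ref{smooth}, every ray in the direction $Np$ meets the weights of each $M_{\lambda'}$ in a finite set. The same then holds for rays in the direction $p$.

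This is true for all $p$ with $p(z)>0$. Hence no $M_{\lambda'}$ has a subquotient of type (I). Nor does it have a subquotient of type (II) with direction $z'\neq z$, since we could choose $p$ with $p(z)>0\geqslant p(z')$. By Theorem \ref{torus}(II) and finite multiplicities, only finitely many irreducible subquotients of $M_{\lambda'}$ of type (II), counted with multiplicity, have their top above a given level. Thus the eigenvalues of $R_z$ on $M_{\lambda'}$ are bounded above, and the top eigenspace has bounded multiplicities.

By \eqref{Pi}, the eigenvalues of $R_z$ on $M$ are bounded above. Rescale $z$ by a positive number so that it is as in Section \ref{S5}, and let $X$ be the top eigenspace. By the PBW theorem, $X$ is irreducible over $\tau_0$ and $M\cong L_z(X)$. It is cuspidal by \eqref{Pi}, and non-trivial because $M$ is. The weights of $L$ fill a half-space, so $z$ is unique, and hence so is $X$.
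\end{proof}

\section{The Main Classification Theorems}\label{S7}

\begin{thm}\label{main}
Let $G$ be a non-abelian connected reductive group of dimension $n$. The non-trivial irreducible Harish-Chandra modules over $\tau(G,\fa)$ are exactly the following.
\begin{enumerate}
\item[(a)] The modules $T(\gamma,E)$, where $\gamma$ is a character of $\pi_1(G)$ and $E$ is a non-exceptional finite-dimensional irreducible module over $\fa\oplus\mathfrak{gl}_n$.
\item[(b)] The modules $d\Omega^p_\gamma$ of exact twisted forms, for $0\leqslant p\leqslant n-1$.
\item[(c)] The modules $L_z(X)$, where $z$ is the generator of an injective homomorphism from $\CC^\times$ into the center of $G$, and $X$ is a module of type \textup{(a)} or \textup{(b)} over the algebra \eqref{tau0}.
\end{enumerate}
No two modules in this list are isomorphic.
\end{thm}
\begin{proof}
Combine Theorem \ref{cusp}, Proposition \ref{hw} and Theorem \ref{noncusp}. The modules in (c) are not cuspidal, because the eigenvalues of $d_0$ on the modules in (a) and (b) are not bounded above.
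\end{proof}

\begin{thm}\label{ss}
Let $G$ be semisimple. Then every Harish-Chandra module over $\tau(G,\fa)$ is cuspidal and has finite length. The non-trivial irreducible ones are the modules \textup{(a)} and \textup{(b)} of Theorem \ref{main}. In particular, $\cZ$ acts trivially on all irreducible Harish-Chandra modules.
\end{thm}
\begin{proof}
Here $\fz=0$, so every Harish-Chandra module is cuspidal by \eqref{Pi}. The integer $\sum_{\lambda\in\Pi}\dim M_\lambda$ is additive in exact sequences and positive for $M\neq0$, so it bounds the length. The rest is Theorem \ref{cusp}.
\end{proof}

\begin{rmk}
Taking $\fa=0$ gives the classification for the higher-dimensional Virasoro algebra $\cW\oplus\cZ$ of $G$. The modules on which $\cZ$ acts trivially give the classification for $\cW$ itself. They are those in (a) and (b), and those in (c) for which $K_0$ acts by zero. For $G=SL_2$ we find that the irreducible Harish-Chandra modules over the polynomial vector fields on the $3$-sphere are the trivial module, the non-exceptional modules of tensor fields, and the exact forms of degrees $1$, $2$ and $3$.
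\end{rmk}

\begin{rmk}
The proof of Theorem \ref{mult} uses the right translations of $G$. It does not apply to homogeneous spaces such as the $2$-sphere, and we make no claim about them.
\end{rmk}

\end{document}
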